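\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thmint}{Theorem}
\theoremstyle{definition}
\newtheorem*{defi*}{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\sH}{\mathsf H}
\newcommand{\bG}{\mathbf G}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\Lv}{\mathbb L}
\newcommand{\x}{\mathbf x}
\newcommand{\p}{\partial}
\newcommand{\bp}{\overline{\partial}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1:} {\em #2}\\}

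\title[Deformations of pluriclosed solitons]{Deformations and moduli of Bismut Hermitian--Einstein metrics and pluriclosed solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the deformations with fixed torsion class of an arbitrary compact Bismut Hermitian--Einstein manifold, and more generally of an arbitrary compact steady pluriclosed soliton. In every dimension, the nearby solitons are exactly those carried by the polystable points of a finite-dimensional Kuranishi family. The Einstein ones among them are singled out by a condition on the complex structure. When the second Betti number vanishes, it follows that the moduli space of solitons is a complex space.
\end{abstract}

\maketitle

\section{Introduction}

A Hermitian metric $\omega$ on a compact complex manifold $(M,J)$ is {\em pluriclosed} if $\p\bp\omega=0$. Equivalently, the torsion $H$ of its Bismut connection is closed, and we call $[H]\in H^3(M,\R)$ the {\em torsion class}. If the Ricci form $\rho$ of this connection also vanishes, the metric is {\em Bismut Hermitian--Einstein} (BHE). These metrics are the fixed points of the pluriclosed flow \cite{ST}, and they play the role of Calabi--Yau metrics in non-K\"ahler geometry \cite{GJS}. They belong to the larger class of steady solitons of the flow, which we simply call {\em solitons}. A soliton comes with a canonical holomorphic Killing field $\zeta$, and it is BHE exactly when $J\zeta$ is Killing as well.

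For a long time the known compact examples were built from K\"ahler Ricci-flat manifolds and compact Lie groups. Streets found solitons on all diagonal Hopf surfaces \cite{Str}; see also \cite{SU,ZZ}. More recently, new BHE threefolds were obtained from explicit ans\"atze \cite{ALL,PR} and by gluing \cite{ALLR}. These rely on the reduction of \cite{ABLS} or on large symmetry groups.

It is natural to ask what happens to such a metric when the complex structure is deformed. Barbaro \cite{Bar} constructed pluriclosed deformations of Bismut flat manifolds and asked whether they carry BHE metrics, solitons, or neither. He pointed out that no analogue of the LeBrun--Simanca theory \cite{LS} is available for deformations of the complex structure, and that obstructions should be expected. Indeed, the standard Hopf surface is BHE, and arbitrarily close to it all three cases occur.

In this article we develop this theory around any compact soliton $(M,J_0,\omega_0)$, with no assumption on dimension or symmetry. Let $H_0$ be its torsion and $K$ its group of holomorphic isometries. The obstructions are governed by the ideal
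$$\g_-=\{k\in\Lie K\;|\;dk^\flat=-\iota_kH_0\},$$
whose elements are parallel for the metric connection with torsion $-H_0$. Given a unitary representation $\sH$ of $K$, let $\bG=K\exp(i\g_-)\subset\mathrm{GL}(\sH)$. We call $s\in\sH$ {\em polystable} if $\zeta\cdot s=0$ and the orbit $\bG s$ is closed.

\begin{thmint}\label{th:main}
Let $(M,J_0,\omega_0)$ be a compact soliton with field $\zeta$. There are a finite-dimensional unitary representation $\sH$ of $K$, a $K$-invariant complex analytic subset $Z$ of a ball in $\sH$, and a family $(J_s,\omega_s)_{s\in Z}$ of pluriclosed structures with torsion class $[H_0]$, passing through $(J_0,\omega_0)$ at $s=0$, such that the following hold for small $s$.
\begin{itemize}
\item[i.] Every pluriclosed structure close to $(J_0,\omega_0)$ with torsion class $[H_0]$ is, up to a diffeomorphism close to the identity, of the form $(J_s,\omega)$ with $\omega$ in the Aeppli class of $\omega_s$.
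\item[ii.] If $s$ is polystable, the Aeppli class of $\omega_s$ contains a soliton with field $\zeta$. Up to diffeomorphisms, this soliton tends to $(J_0,\omega_0)$ as $s\to0$.
\item[iii.] Every soliton close to $(J_0,\omega_0)$ with torsion class $[H_0]$ is, up to a diffeomorphism, one of those in {\rm(ii)}.
\item[iv.] If $\zeta\cdot s=0$, there is $k\in\g_-$ such that the points $e^{itk}s$, $t\geq0$, define isomorphic complex manifolds with Aeppli class and converge to a polystable point of $Z$.
\item[v.] If $\omega_0$ is BHE, then $\zeta$ acts trivially on $\sH$. In this case the soliton in {\rm(ii)} is BHE if and only if the flow of $J_s\zeta$ is relatively compact in $\mathrm{Aut}(M,J_s)$.
\end{itemize}
\end{thmint}

Closeness always refers to the $\cC^\infty$ topology. The torsion class plays the role of the polarization in the K\"ahler theory. Note that (iii) contains a rigidity statement: the field $\zeta$ does not change along the deformation. The local picture then globalizes as follows.

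\begin{thmint}\label{th:moduli}
Let $M$ be compact with $b_2(M)=0$ and fix a class in $H^3(M,\R)$. The space $\cM$ of solitons with this torsion class, modulo the diffeomorphisms preserving the class, is a Hausdorff complex space. Near $(J_0,\omega_0)$ it is the weak normalization of the quotient $Z^\zeta/\!/\bG$, where $Z^\zeta=\{s\in Z\,|\,\zeta\cdot s=0\}$.
\end{thmint}

The BHE locus need not be a complex subspace. For Hopf surfaces with multipliers $\alpha,\beta$, the condition in (v) is $|\alpha|=|\beta|$. Thus solitons appear as soon as one looks for a complex moduli space containing the BHE metrics. In two common situations the stability condition disappears.

\begin{thmint}\label{th:open}
Let $(M,J_0,\omega_0)$ be a compact soliton, and let $(J,\omega)$ be a pluriclosed structure sufficiently close to it.
\begin{itemize}
\item[a.] Suppose that $(J,\omega)$ has torsion class $[H_0]$ and is invariant under a maximal torus $T\subset K$. Then the Aeppli class of $\omega$ contains a $T$-invariant soliton, which is BHE if and only if $J\zeta\in\Lie T$.
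\item[b.] Suppose that $\omega_0$ is BHE and $h^0(M,T^{1,0})=h^{0,1}(M)$ for $J_0$. If $(J,\omega)$ has torsion class $[H_0]$, the Aeppli class of $\omega$ contains a BHE metric. If $b_1=h^{2,0}=0$, then $(M,J)$ admits a BHE metric whatever the torsion class of $\omega$.
\end{itemize}
\end{thmint}

The condition $h^0(M,T^{1,0})=h^{0,1}(M)$ holds, for instance, for any non-K\"ahler BHE manifold with one-dimensional automorphism group. The deformations of \cite{Bar} are invariant under a maximal torus of $K$. For a simple group the torsion class can be fixed by rescaling, so (a) answers Barbaro's question for them.

The strategy of the proof is to realize solitons as the critical points of a volume functional $\V$, defined on a complex manifold of almost Hermitian data twisted by $\zeta$. The Levi form of $\V$ is indefinite, which is the main difference from the K\"ahler case. We show that it has a large null space on the linearized integrable structures, and that modulo this space it is negative in all the directions moved by $\g_-$. This one observation gives a Matsushima-type theorem, a Bochner theorem for $(0,1)$-forms, and the convexity needed to reduce the problem to finite-dimensional invariant theory.

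Several ingredients have precedents. The functional $\V$ is a twisted form of the dilaton functional of \cite{GRST}, whose moment map interpretation for the Hull--Strominger system is due to \cite{GRT,ASTW}. The sign of its second variation is closely related to Lee's stability results \cite{Lee}. For quasi-regular BHE threefolds, a moment map, a Matsushima theorem and openness in the cohomology classes on the reduced surface were obtained in \cite{ALL}. The finite-dimensional reduction follows the scheme used by Sz\'ekelyhidi \cite{Sz} for constant scalar curvature metrics, and Theorem \ref{th:moduli} is the counterpart of \cite{DN,Ino}. The shape of the answer agrees with the description of exactly marginal deformations in \cite{GKSTW}. We stress that Theorem \ref{th:main} is local: it does not exclude that a non-polystable deformation carries a soliton far from $\omega_0$.

\section{Preliminaries}

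This section sets up the variational problem and contains all the linear analysis. The manifold $M$ is compact and connected, of real dimension $2n$. We write $v',v''$ for the $(1,0)$ and $(0,1)$ parts of a vector field $v$.

\subsection{Solitons}
Our conventions are $\omega=g(J\cdot,\cdot)$, $H=i(\p-\bp)\omega$ and $d\omega^{n-1}=\theta\wedge\omega^{n-1}$. The Bismut and Chern Ricci forms are related by $\rho=\rho_C+i\,d(\theta^{0,1}-\theta^{1,0})$. For a real holomorphic field $v$, Cartan's formula gives
\begin{equation}\label{eq:cartan}
(\iota_vH-dv^\flat)^{1,1}=\cL_{Jv}\omega .
\end{equation}

\begin{defi*}
A pluriclosed structure $(J,\omega)$ is a {\em soliton} if there are a real holomorphic Killing field $\zeta$ and a function $f$ such that
\begin{equation}\label{eq:sol}
\iota_\zeta\omega=\theta-df,\qquad 2\rho=\iota_\zeta H-d\zeta^\flat .
\end{equation}
\end{defi*}

This is the Hermitian form of the steady gradient soliton equation \cite{IP,SU2}, and every compact BHE metric satisfies it \cite[Proposition 2.6]{GJS}. The potential $f$ solves a Poisson equation determined by $g$ and $H$, so $\zeta$ depends continuously on the soliton. On a compact pluriclosed manifold $\rho^{1,1}=0$ implies $\rho=0$ \cite{Ye}. Hence, by \eqref{eq:cartan}, a soliton is BHE if and only if $J\zeta$ is Killing.

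From now on we fix a soliton $(J_0,\omega_0,\zeta,f_0)$. Since $\zeta$ is canonical, $K$ preserves $\zeta$ and $f_0$. We set
$$\g_\pm=\{k\in\Lie K\;|\;dk^\flat=\pm\iota_kH_0\}.$$
The elements of $\g_\pm$ are parallel for the metric connection with torsion $\pm H_0$. In particular, two elements of $\g_-$ have constant inner product. If $\omega_0$ is BHE, then $\zeta\in\g_+$. Divergences, adjoints and $L^2$ products are taken with respect to $g_0$ and $d\mu_0=e^{-f_0}\omega_0^n/n!$. The word {\em invariant} alone means invariant under $\zeta$.

\subsection{Structures and gauge transformations}\label{s:gauge}
A {\em structure} is a pair $x=(J,\sigma)$, where $J$ is an almost complex structure and $\sigma$ is a complex $2$-form taken modulo $\Lambda^{2,0}_J$. There is a unique representative $\sigma=B+i\omega$ with $B$ real and $\omega$ real of type $(1,1)$. We only consider structures close to $0=(J_0,i\omega_0)$. They have holomorphic coordinates $(\varphi,S,\tau)$, defined by
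$$T^{0,1}_J=\{w-\varphi(w)\;|\;w\in T^{0,1}_{J_0}\},\qquad \sigma=i\omega_0+S+\tau,\qquad S\in\Lambda^{1,1}_{J_0},\quad\tau\in\Lambda^{0,2}_{J_0}.$$

We call $x$ {\em integrable} if $J$ is integrable and $H_0+d\sigma$ has no components of type $(1,2)$ or $(0,3)$. This means exactly that $(J,\omega)$ is pluriclosed with torsion $H_0+dB$. Evaluating the Nijenhuis tensor and $H_0+d\sigma$ on two vectors of $T^{0,1}_J$, we write integrability as $\MC(x)=0$. Here $\MC$ is a holomorphic first order operator, with linearization at $0$
$$d_1(\varphi,S,\tau)=\big(\bp\varphi,\ \bp S+\p\tau-2i\,\varphi\lrcorner\,\p\omega_0,\ \bp\tau\big).$$

A pair $e=(v,\gamma)$ of a complex vector field and a complex $1$-form defines a holomorphic vector field $X_e$ on the space of structures. It moves $J$ by the Lie derivative along $v$, and
\begin{equation}\label{eq:X}
\delta\sigma=\cL_v\sigma+\iota_vH_0-d\gamma=\iota_v(H_0+d\sigma)+d(\iota_v\sigma-\gamma).
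\end{equation}
For $v$ real, possibly depending on time, these fields integrate to {\em gauge transformations}, which we call {\em real} if $\gamma$ is real too. Gauge transformations permute the fields $X_e$ and preserve integrability. They change $(J,\omega)$ by a diffeomorphism and $\omega$ by a form $(d\eta)^{1,1}$, so they preserve the complex manifold with its Aeppli class. Set
$$\ell_x=\{(v,\iota_v\sigma)\;|\;v\in T^{0,1}_J\}.$$
For a section $e$ of $\ell_x$, formula \eqref{eq:X} shows that $X_e(x)$ is pointwise linear in $\MC(x)$. Therefore, at an integrable $x$, every $X_e(x)$ is tangent to the gauge orbit. At $x=0$ we have $\ell_0\oplus\overline{\ell_0}=V_+^\C$, where $V_\pm=\{(v,\pm v^\flat)\}$. We denote by $\hat\g_\pm\subset\Gamma(V_\pm)$ the lifts of $\g_\pm$, and we put $\hat\g_+^{1,0}=\hat\g_+^\C\cap\Gamma(\overline{\ell_0})$.

We now add a volume form. Let $(J,\omega,\zeta,f)$ satisfy the first equation in \eqref{eq:sol}. On the anticanonical bundle consider the Chern connection of $e^{-2f}\det g$, and add $\frac i2\zeta^\flat$ to it. Since $\theta^{0,1}-\theta^{1,0}=\bp f-\p f+i\zeta^\flat$, the resulting unitary connection $\nabla^\omega$ has curvature $-i\rho-\frac i2d\zeta^\flat$. Thus
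\begin{equation}\label{eq:curv}
\text{the second equation in \eqref{eq:sol} holds if and only if $\nabla^\omega$ has curvature $-\tfrac i2\iota_\zeta H$.}
\end{equation}
Moreover, $\nabla^\omega$ is the unique unitary connection such that $\nabla^\omega-\frac12\iota_\zeta\omega$ has $(0,1)$-part $\bp$. Let $(L,\nabla)$ be the Hermitian line bundle with connection obtained in this way from the fixed soliton, and let $\Omega_0$ be the tautological $L$-valued $(n,0)$-form.

A {\em framed structure} is an invariant pair $\x=(\Omega,\sigma)$, where $\Omega$ is a nowhere vanishing $L$-valued form of type $(n,0)$ for $J$. We write $e^u\Omega_0$ for the $(n,0)_{J_0}$-component of $\Omega$, so that $(u,\varphi,S,\tau)$ are holomorphic coordinates. We call $\x$ {\em integrable} if $x$ is integrable and
$$D_\sigma\Omega=0,\qquad\text{where}\quad D_\sigma=\nabla+\tfrac i2\iota_\zeta\sigma .$$
The connection $D_\sigma$ has curvature $-\frac i2\iota_\zeta(H_0+d\sigma)$. Define $a(\x)\in\Gamma(\Lambda^{0,1}_{J_0})$ by
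$$D_\sigma\Omega\big(w-\varphi(w),v_1,\dots,v_n\big)=a(\x)(w)\,\Omega(v_1,\dots,v_n),\qquad v_j\in T^{1,0}_{J_0}.$$
If $x$ is integrable and we identify $T^{0,1}_J$ with $T^{0,1}_{J_0}$, then $D_\sigma\Omega=a(\x)\wedge\Omega$, and the curvature formula gives $\bp_Ja(\x)=0$. For the same reason, if $y$ is a tangent vector at $0$ with $d_1y=0$, the linearization $a(y)$ is $\bp$-closed. We call $y$ {\em closed} if $d_1y=0$ and $a(y)=0$.

For invariant $e$, the field $X_e$ extends to framed structures by
\begin{equation}\label{eq:XO}
\delta\Omega=\cL^\nabla_v\Omega-\tfrac i2\gamma(\zeta)\Omega=\cL^{D_\sigma}_v\Omega+\tfrac i2(\iota_v\sigma-\gamma)(\zeta)\,\Omega .
\end{equation}
The connection $D_\sigma$ transforms covariantly, so integrability is preserved. For a section $e=(v,\iota_v\sigma)$ of $\ell_x$ we get $\delta\Omega=\iota_vD_\sigma\Omega$. An invariant real $1$-form $\eta$ gives the gauge transformation
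$$g_\eta(\Omega,\sigma)=\big(e^{-\eta(\zeta)/2}\Omega,\ \sigma+i\,d\eta\big),$$
which is the time-one flow of $X_{(0,-i\eta)}$. The pairs $(0,dh)$ with $h$ invariant act trivially.

\subsection{The volume functional}
Given a framed structure, let $d\mu$ be the geometric mean of $\omega^n/n!$ and $|\Omega\wedge\overline\Omega|$, normalized so that $d\mu=d\mu_0$ at $0$. We define
$$\V(\x)=\int_Md\mu,\qquad m_\x(e)=\p\V_\x(X_e).$$
Since $\V$ is invariant under real gauge transformations, $m_\x(\bar e)=-\overline{m_\x(e)}$.

\begin{lem}\label{l:crit}
Let $\x$ be integrable and write $d\mu=e^{-f}\omega^n/n!$. Then $m_\x$ vanishes on the sections of $\ell_x\oplus\overline{\ell_x}$. It vanishes identically if and only if $(J,\omega,\zeta,f)$ satisfies \eqref{eq:sol}.
\end{lem}
\begin{proof}
The first claim holds because $X_e(\x)=0$ on $\ell_x$. The pairs $(0,\gamma)$ form a complement of $\ell_x\oplus\overline{\ell_x}$. Integrating by parts,
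$$\frac d{dt}\Big|_0\V(g_{t\eta}\x)=\frac1{2(n-1)!}\int_Me^{-f}\,\eta\wedge(\theta-df-\iota_\zeta\omega)\wedge\omega^{n-1}.$$
So $m_\x=0$ is equivalent to the first equation in \eqref{eq:sol}. Assume that it holds. The form $\Omega$ identifies $L$ with the anticanonical bundle of $J$, with the metric $e^{-2f}\det g$. The equation $D_\sigma\Omega=0$ identifies $\nabla+\frac i2\iota_\zeta B$ with $\nabla^\omega$. Its curvature is $-\frac i2\iota_\zeta(H_0+dB)$, and we conclude by \eqref{eq:curv}.
\end{proof}

Let $\Lv(y,z)=\p\bp\V(y,\bar z)$ be the Levi form of $\V$ at $0$, and $\Lv(y)=\Lv(y,y)$. For $y=(u,\varphi,S,\tau)$ put $y_0=u-\frac12\tr S$, where $S$ is read as the matrix $S(\p_A,\p_{\bar B})$ in a unitary frame. In the frame $\p_{\bar B}-\varphi(\p_{\bar B})$, the matrix of $\omega$ is
$$P=I-\tfrac12(S+S^*)-\varphi^*\varphi+O(|\varphi||\tau|)+O(|y|^3),$$
and $d\mu=|e^u|(\det P)^{1/2}d\mu_0$. Hence $d\mu$ varies to first order by $\re y_0\,d\mu_0$, and
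\begin{equation}\label{eq:levi}
\p\V_0(y)=\frac12\int_My_0\,d\mu_0,\qquad
\Lv(y)=\tfrac14\|y_0\|^2-\tfrac18\|S\|^2-\tfrac12\|\varphi\|^2\quad\text{if }\tau=0 .
\end{equation}

\begin{lem}\label{l:null}
Let $d_1y=0$ and let $l$ be an invariant section of $\ell_0$. Then
$$\Lv(y,X_{\bar l})=-\frac12\int_Ma(y)(l)\,d\mu_0 .$$
Moreover, $\Lv(X_{e_1},X_{e_2})$ is real whenever $e_1,e_2$ are real.
\end{lem}
\begin{proof}
Since $X_e$ is holomorphic, $\Lv(X_e,y)=\bp_ym(e)=-\overline{\p_ym(\bar e)}$. Thus $\Lv(y,X_{\bar l})=-\p_ym(l)$. Extend $l$ to sections $l(t)$ of $\ell_{ty}$, holomorphically in $t$. Up to $O(t^2)$, the vector $X_{l(t)}(ty)$ is the rescaling of $\Omega$ by $t\,a(y)(l)$. Differentiating $m_{ty}(l(t))$ and using $m_0=0$, we get the formula.

By Lemma \ref{l:crit}, $m$ vanishes along the real gauge orbit of $0$. So $(\p+\bp)_{X_{e_2}}m(e_1)=0$ for real $e_1,e_2$, which says that $\Lv(X_{e_1},X_{e_2})$ equals its conjugate.
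\end{proof}

\subsection{Linear theory at a soliton}
We call a closed vector {\em null} if it is $\Lv$-orthogonal to all closed vectors. The vectors $X_e=X_e(0)$ are closed, and by Lemma \ref{l:null} they are null when $e\in\Gamma(V_+^\C)$. From \eqref{eq:X} we have, for $v$ complex and $\lambda$ of type $(1,0)$,
\begin{align}
X_{(v,-v^\flat)}:&\quad\varphi=\bp v',\quad S=2i\,\iota_{v'}\p\omega_0+2\bp(v'')^\flat,\quad\tau=0,\quad y_0=\dv v,\label{eq:minus}\\
X_{(\lambda,\lambda^\flat)}:&\quad\tau=-2\bp\lambda^\flat,\quad y_0=2\dv\lambda .\label{eq:plus}
\end{align}
Only the values of $y_0$ need a comment. In \eqref{eq:minus}, $y_0$ and $\dv v$ have the same principal part, so they differ by $c(v)$ for an invariant $1$-form $c$. Since $m_0=0$, the integral of $c(v)$ vanishes for all invariant $v$, and so $c=0$. In \eqref{eq:plus}, the vector is also generated by the real pair $2\re(\lambda,\lambda^\flat)$. Hence $\re y_0=\dv(\lambda+\bar\lambda)$, and $y_0$ is complex linear in $\lambda$.

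As $(0,dh)$ acts trivially, $X_{(\nabla h,-dh)}=X_{(\nabla h,dh)}$ is null. It has $\tau=0$ and $y_0=\dv\nabla h$. Together with \eqref{eq:levi}, this gives the following key fact.
\begin{itemize}
\item[$(*)$] If $z$ is closed, with $\tau=0$ and $\int z_0\,d\mu_0=0$, then adding some $X_{(\nabla h,-dh)}$ we obtain $\tilde z$ with $\tilde z_0=0$. Hence $\Lv(z)=\Lv(\tilde z)\leq0$, with equality only if $\tilde z=0$.
\end{itemize}

\begin{lem}\label{l:linear}
The following hold for invariant tensors.
\begin{itemize}
\item[a.] The pairs $e$ such that $X_e$ vanishes at the unframed structure $0$ form the space
$$\hat\g_-^\C\oplus\hat\g_+^{1,0}\oplus\{(0,dh)\}\oplus\Gamma(\ell_0).$$
The real ones form $\hat\g_-\oplus\hat\g_+\oplus\{(0,dh)\}$. The space $\g_+$ is $J_0$-invariant. For $e\in\hat\g_\pm$, the field $X_e$ on framed structures is the natural action of $\g_\pm\subset\Lie K$.
\item[b.] The $\bp$-harmonic $(0,1)$-forms are the $\lambda^\flat$ with $(\lambda,\lambda^\flat)\in\hat\g_+^{1,0}$.
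\item[c.] Let $q(\eta)=\frac{d^2}{dt^2}\big|_0\V(g_{t\eta}0)$. Then $q(\eta)=\frac14\|d^*\eta\|^2-\|\mathcal P\eta\|^2$, where $\mathcal P$ is a first order operator with injective symbol. Moreover $q\leq0$, and its kernel is $\g_-^\flat\oplus\{dh\}$.
\item[d.] Let $y=\sum_j\cL_{k_j}y_j$, with $k_j\in\g_-$ and $y_j$ closed. If $y$ is not of the form $X_e$, then $\Lv(y+X_e)<0$ for every $e$.
\end{itemize}
\end{lem}
\begin{proof}
(a) If the unframed vector $X_e$ vanishes, the framed one is $(u,0,0,0)$. It is closed, so $u$ is constant, and $u=0$ because $m_0=0$. Write $e=e_-+e_+$ according to $V_-^\C\oplus V_+^\C$. After adding some $(0,dh)$, the vector part of $e_-$ is divergence free. Since $X_{e_+}$ is null, $\Lv(X_{e_-})=0$. By Lemma \ref{l:null} this number is the sum of the values of $\Lv$ on the real and imaginary parts of $e_-$. By \eqref{eq:levi} and \eqref{eq:minus} both values are nonpositive, so both parts act trivially at $0$. Then $X_{e_+}=0$ as well.

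A real pair $(k,\pm k^\flat)$ acts trivially at $0$ exactly when $k\in\g_\pm$, by \eqref{eq:X}. Write $e_+=l_1+\bar l_2$ with $l_1,l_2\in\Gamma(\ell_0)$. Then $X_{\bar l_2}=0$, so the real parts of $\bar l_2$ and $i\bar l_2$ lie in $\hat\g_+$. This proves the first three claims. For $e\in\hat\g_\pm$, formula \eqref{eq:X} reduces to $\delta\sigma=\cL_k\sigma$. On $\Omega$, the action \eqref{eq:XO} and the natural one come from two lifts of $k$ to $L$ that both fix $\Omega_0$, so they agree.

(b) By \eqref{eq:plus}, $\lambda^\flat$ is harmonic if and only if the null vector $X_{(\lambda,\lambda^\flat)}$ has $\tau=y_0=0$. By \eqref{eq:levi} this happens only when the vector is zero.

(c) The map $z\mapsto\exp(zX_{(0,\eta)})0$ is holomorphic, and $\V$ does not depend on $\re z$ along it. So $q(\eta)=4\Lv(X_{(0,\eta)})$. Removing the null $V_+$-component, we get $q(\eta)=\Lv(X_{(\eta^\sharp,-\eta)})$. The claims follow from \eqref{eq:levi}, \eqref{eq:minus} and $(*)$.

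(d) Let $k\in\g_-$ and let $(u,\varphi,S,\tau)$ be closed. We claim that $\cL_k\tau$ is $\bp$-exact. We have $\cL_{k''}\tau=\bp\iota_{k''}\tau$. By \eqref{eq:minus}, $\iota_{k'}\p\omega_0=i\bp\beta$ with $\beta=(k'')^\flat$. Contract the equation $\bp S+\p\tau=2i\,\varphi\lrcorner\,\p\omega_0$ with $k'$ and use $\bp\varphi=0$. The result is that $\cL_{k'}\tau$ is a linear combination of $\bp\iota_{k'}S$ and $\bp(\varphi\lrcorner\beta)$, which proves the claim.

Thus, after adding some $X_{(0,\gamma)}$, we may assume that $y$ has $\tau=0$. Up to a null vector, $y+X_e$ is then $z=y+X_{e_-}$, which still has $\tau=0$. We have $\int z_0\,d\mu_0=0$, because $\V$ is $K$-invariant and $m_0=0$. Now $(*)$ applies, and $\tilde z\neq0$ by hypothesis.
\end{proof}

\subsection{Closed orbits}
Since $\g_-$ is an ideal preserved by $K$, the set $\bG=K\exp(i\g_-)$ is a closed real reductive subgroup of $\mathrm{GL}(\sH)$. We use the following facts \cite[Theorem 1.1]{BL}. An orbit that contains a vector of minimal norm is closed. The closure of each orbit contains exactly one closed orbit. If $\bG s$ is not closed, there is $k\in\g_-$ such that $e^{itk}s$ converges, as $t\to+\infty$, to a point with closed orbit. We also note that $t\mapsto|e^{itk}s|^2$ is convex, and nonincreasing if it is bounded for $t\geq0$.

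\section{Deformations of solitons}

This section contains the proof of Theorem \ref{th:main}. We first construct the family $Z$ and show that its invariant members admit integrable framings. Then we solve the soliton equation modulo $\g_-$, and we remove the remaining obstruction by moving along $\bG$-orbits. The implicit function theorem is applied in H\"older spaces, and its solutions are smooth by elliptic regularity.

\begin{proof}[Proof of Theorem \ref{th:main}]\mbox{}

\step0{The Kuranishi family and the proof of (i).}
In this step no invariance is assumed. Let $\cC^0$ be the space of pairs $e$ modulo $\Gamma(\ell_0)$. Each class has a unique representative with $v$ real. Put $d_{-1}h=(0,dh)$ and $d_0e=X_e(0)$. The operators $d_{-1},d_0,d_1$ form a complex. Its symbol sequence is an extension of those of the Dolbeault complexes of $T^{1,0}$, $\Lambda^{1,0}$ and $\mathcal O$, so Hodge theory applies. Let
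$$\sH=\ker d_1\cap\ker d_0^* .$$

The map $x\mapsto d_0d_0^*x+d_1^*\MC(x)$ takes values in $\sH^\perp$, and its linearization is the Laplacian of the complex. Its zeros near $0$ are therefore parametrized by a holomorphic $K$-equivariant map $s\mapsto x_s$, defined on a ball of $\sH$, such that $x_s$ has harmonic part $s$. The two summands are orthogonal, so $d_0^*x_s=0$. Define
$$Z=\{s\;|\;\MC(x_s)=0\},$$
and let $(J_s,\omega_s)$ be the pluriclosed structure of $x_s$. Every small integrable $x$ with $d_0^*x=0$ is of the form $x_s$ with $s\in Z$.

To a small $e=(v,\gamma)$ with $v$ real, associate the gauge transformation given by the isotopy $p\mapsto\exp_p(tv)$, followed by the addition of $-d\gamma$. The operator $d_0^*d_0$ is invertible on the image of $d_0^*$. As in \cite{Kur}, each small integrable $x$ is therefore taken to some $x_{s(x)}$ by a unique small $e$ in this image. The map $x\mapsto s(x)$ is $K$-equivariant, it is smooth in families, and $s(x_s)=s$. A pluriclosed structure close to $(J_0,\omega_0)$ with torsion class $[H_0]$ has $H=H_0+dB$ with $B$ small and coexact, so it defines such an $x$. This proves (i).

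\step1{Gauge directions tangent to the family.}
We first show that $\g_+$ acts trivially on $\sH$. Let $l\in\hat\g_+^\C\cap\Gamma(\ell_0)$. Then $X_l$ is a linear vector field $A=A_1+iA_2$, where $A_1,A_2$ are the actions of elements of $\g_+$. Given $y\in\sH$, extend $l$ to sections $l(t)$ of $\ell_{ty}$. Since $\MC(ty)=O(t^2)$, we have $X_{l(t)}(ty)=O(t^2)$. Differentiating, $Ay=-d_0\dot l(0)$. But $Ay$ is harmonic, so $Ay=0$. As $A_1,A_2$ are skew-Hermitian on $\sH$, both vanish there. In particular, $\zeta$ acts trivially on $\sH$ if $\omega_0$ is BHE.

Now let $s\in Z^\zeta$. By Lemma \ref{l:linear}(a) and a perturbation argument, every invariant pair decomposes uniquely as
\begin{equation}\label{eq:dec}
e=l+e_0+e_1,\qquad l\in\Gamma(\ell_{x_s}),\quad e_0\in\hat\g_-^\C\oplus\hat\g_+^{1,0}\oplus\{(0,dh)\},
\end{equation}
with $e_1$ in the image of $d_0^*$, viewed inside $\Gamma(\overline{\ell_0}\oplus V_-^\C)$. We claim that
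\begin{equation}\label{eq:tangent}
d_0^*X_e(x_s)=0\quad\Longrightarrow\quad e_1=0 .
\end{equation}
Indeed, $X_l(x_s)=0$, and $X_{e_0}$ is the complexified natural action, which preserves $\ker d_0^*$. Moreover, $e_1\mapsto d_0^*X_{e_1}(x_s)$ is a small perturbation of $d_0^*d_0$, so it is injective.

Consequently, if $x$ moves along an invariant gauge orbit and stays near $0$, the velocity of $s(x)$ lies in $\g_-^\C\cdot s(x)$.

Conversely, let $k\in\g_-$ with lift $\hat k$, and suppose that the segment $e^{itk}s$, $0\leq t\leq1$, stays in the ball. The holomorphic function $z\mapsto\MC(x_{e^{zk}s})$ vanishes for real $z$, so the segment lies in $Z^\zeta$. The corresponding structures move with velocity $X_{i\hat k}$. Hence they are equivalent under invariant gauge transformations.

\step2{Framing the invariant structures.}
For small $s$ in $\sH^\zeta=\ker\zeta$, there is a unique small invariant $u$ with zero mean such that the framed structure $\x_s=(u,x_s)$ satisfies $\bp^*a(\x_s)=0$. Indeed, this is a linear equation for $u$, and its operator is a perturbation of $\bp^*\bp$. The map $s\mapsto\x_s$ is holomorphic and $K$-equivariant.

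We claim that $\x_s$ is integrable for $s\in Z^\zeta$. Put $a=a(\x_s)$. From $\bp_{J_s}a=0$ and $\bp^*a=0$, the Schauder estimates give
$$\|a-\lambda^\flat\|_{\cC^{1,\alpha}}\leq C|s|\,\|a\|_{\cC^{1,\alpha}},$$
where $\lambda^\flat$ is the harmonic part of $a$. By Lemma \ref{l:linear}(b), $e=(\bar\lambda,\bar\lambda^\flat)$ belongs to $\hat\g_+^\C$. So $X_e(\x_s)=0$ by Step 1.

Decompose $e$ as in \eqref{eq:dec}. Since $e\in\Gamma(\ell_0)$, we have $|l-e|\leq C|s||\lambda|$, and $e_1=0$ by \eqref{eq:tangent}. Then $X_{e_0}(x_s)=0$. Taking harmonic parts, $e_0$ fixes $s$, and so $X_{e_0}(\x_s)=0$ by equivariance. It follows that $X_l(\x_s)=0$, that is, $a(l)=0$. Hence $|\lambda|^2=\lambda^\flat(\bar\lambda)\leq C|s||\lambda|\,\|a\|_{\cC^{1,\alpha}}$. For small $s$ the two estimates force $a=0$.

We also need the linear version: the derivative $\tilde y$ of $s\mapsto\x_s$ at $0$, in any direction $y\in\sH^\zeta$, is closed. The form $a(\tilde y)$ is harmonic. By Lemma \ref{l:null} and Lemma \ref{l:linear}(b) it is orthogonal to all invariant harmonic forms, so it vanishes.

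\step3{Reducing to finite dimension.}
For small $s\in\sH^\zeta$ and small invariant $\eta$, let $\cB(s,\eta)$ be the $L^2$-gradient of $\eta\mapsto\V(g_\eta\x_s)$. It is a quasilinear second order operator in $\eta$. Since $g_{dh}$ is the identity, $d^*\cB=0$. Let $\W$ be the space of invariant coclosed real $1$-forms orthogonal to $\g_-^\flat$. By Lemma \ref{l:linear}(c), the linearization of $\cB$ in $\eta$ is an isomorphism on $\W$. So there is a unique small $\eta(s)\in\W$, smooth and $K$-equivariant in $s$, such that $\cB(s,\eta(s))\in\g_-^\flat$. Set
$$\hat\x_s=g_{\eta(s)}\x_s,\qquad F(s)=\V(\hat\x_s).$$
We call $s$ {\em critical} if $dF(ik\cdot s)=0$ for all $k\in\g_-$.

We claim that, for $s\in Z^\zeta$, the structure $\hat\x_s$ is a soliton if and only if $s$ is critical. The gradient $\cB$ is orthogonal to $\W$, so we may keep $\eta$ fixed when differentiating $F$. The transformation $g_\eta$ takes $X_{(v,\gamma)}$ to $X_{(v,\gamma+i\iota_vd\eta)}$. Thus $dF(ik\cdot s)=d\V(X_e)$ at $\hat\x_s$, where $e=(ik,-ik^\flat)+O(|s||k|)$.

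By Lemma \ref{l:crit} we may reduce $e=(v,\gamma)$ modulo $\ell\oplus\bar\ell$, where $\ell$ and $\sigma$ now refer to $\hat\x_s$. This replaces $e$ by
$$\big(0,\ \gamma-\iota_{v''}\sigma-\iota_{v'}\bar\sigma\big)=(0,-2ik^\flat)+O(|s||k|).$$
Therefore
$$dF(ik\cdot s)=\big\langle\cB(s,\eta(s)),\ 2k^\flat+O(|s||k|)\big\rangle_{L^2}.$$
As $\cB(s,\eta(s))\in\g_-^\flat$, this vanishes for all $k$ exactly when $\cB(s,\eta(s))=0$. The claim follows from Lemma \ref{l:crit}.

\step4{Convexity along the orbits.}
Write $\sH^\zeta=\sH_0\oplus\sH_1$, where $\sH_0$ is the space fixed by $\g_-$ and $\sH_1=\g_-\cdot\sH^\zeta$. We show that the Levi form of $F$ at $0$ is negative definite on $\sH_1$.

The map $(s,\gamma)\mapsto\exp(X_{(0,\gamma)})\x_s$ is holomorphic, and its composition $U$ with $\V$ depends on $\gamma$ only through $\im\gamma$. Let $U_2$ and $F_2$ be the quadratic Taylor terms of $U$ and $F$. Given $y\in\sH_1\setminus\{0\}$, choose $\gamma$ so that $-\im\gamma$ and $-\im(i\gamma)$ are the derivatives of $\eta(s)$ along $y$ and $iy$. Since $\cB(0,0)=0$,
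$$\tfrac12\big(F_2(y)+F_2(iy)\big)=\tfrac12\big(U_2(y,\gamma)+U_2(iy,i\gamma)\big)=\Lv\big(\tilde y+X_{(0,\gamma)}\big).$$
The left-hand side is the Levi form of $F$ on $y$. The right-hand side is negative by Step 2 and Lemma \ref{l:linear}(d), since $y$ is harmonic and nonzero.

Now expand $F$ in $s_1\in\sH_1$ at $(s_0,0)$. By $\g_-$-invariance there is no linear term, so
$$F(s_0,s_1)=F(s_0,0)+\re Q_{s_0}(s_1)-R(s_0,s_1).$$
Here $Q_{s_0}$ is a complex quadratic form, and $R$ is a Hermitian form in $s_1$ up to $O(|s_1|^3)$. On a small ball, $R$ is strictly plurisubharmonic in $s_1$ and
\begin{equation}\label{eq:R}
C^{-1}|s_1|^2\leq R(s)\leq C|s_1|^2 .
\end{equation}
The form $Q_{s_0}$ is invariant under $\g_-$, hence under $\g_-^\C$. So $F$ and $-R$ have the same derivatives along the curves $e^{itk}s$. Since $R$ is $K$-invariant, $t\mapsto R(e^{itk}s)$ is convex inside the ball, and strictly convex unless $k\cdot s=0$.

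\step5{Proving (ii) and (iv).}
Let $s\in Z^\zeta$ be small. Consider the points that can be reached from $s$ by finitely many segments $e^{itk}$ inside the ball. They lie in $Z^\zeta$ and have the same $\sH_0$-component as $s$. By \eqref{eq:R}, a minimizing sequence for $R$ among them subconverges to some $s_\infty\in Z^\zeta$ with $|s_\infty|\leq C|s|$. Minimality gives $R(e^{ik}s_\infty)\geq R(s_\infty)$ for small $k$, so $s_\infty$ is critical.

If $s$ is polystable, then $s_\infty=\kappa e^{ik}s$ for some $\kappa\in K$ and $k\in\g_-$. So $s'=e^{ik}s$ is critical too. By convexity of the norm, the segment from $s$ to $s'$ stays in the ball. By Step 1, $x_s$ is gauge equivalent to $x_{s'}$, and hence to the soliton $\hat\x_{s'}$. The diffeomorphism involved commutes with $\zeta$. This proves (ii).

If $s$ is not polystable, choose $k$ so that $e^{itk}s$ converges to a point with closed orbit. The norm is nonincreasing along this curve, so it stays in the ball. By Step 1 this proves (iv). Along the same curve $R$ is bounded and strictly convex, so its derivative at $t=0$ is nonzero. Hence {\em every critical point is polystable}.

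Finally, suppose that $s$ and $e^{ik}s$ are both critical. Then $R$ has zero derivative at both ends of the segment, and so $k\cdot s=0$. Hence {\em critical points in one $\bG$-orbit lie in one $K$-orbit}.

\step6{Rigidity of the soliton field and the proof of (iii).}
Let $(J_1,\omega_1)$ be a soliton close to $(J_0,\omega_0)$, with torsion $H_0+dB$ and field $\zeta_1$. By Ebin's slice theorem \cite{Eb}, applied to the pair formed by the metric and the complex structure, after a small diffeomorphism its holomorphic isometries lie in $K$. Thus $\zeta_1\in\Lie K$, and $w=\zeta_1-\zeta$ is small. We choose $B$ coexact, so the structure $x=(J_1,B+i\omega_1)$ is $\zeta_1$-invariant. Then $s=s(x)$ is fixed by $\zeta_1$. Since $\sH$ is finite-dimensional and $\zeta_1$ is close to $\zeta$ and commutes with it, $s$ is fixed by $\zeta$ too.

Identify the anticanonical bundle of $J_1$ with $L$, unitarily and $\zeta_1$-equivariantly, by projection. By \eqref{eq:curv}, the connection $\nabla^1=\nabla^{\omega_1}-\frac i2\iota_{\zeta_1}B$ has curvature $-\frac i2\iota_{\zeta_1}H_0$. So
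$$\nabla^1=\nabla-\tfrac i2\gamma_w,\qquad d\gamma_w=\iota_wH_0,$$
for a $\zeta_1$-invariant real $1$-form $\gamma_w$. This form differs from its average over the flow of $\zeta$ by an exact form. Lemma \ref{l:linear}(a) then gives
$$e_w=(w,\gamma_w)=\hat k_-+\hat k_++(0,dh),\qquad\hat k_\pm\in\hat\g_\pm .$$
By uniqueness of the decomposition, $k_\pm$ commute with $\zeta_1$. The field $k_+$ fixes $s$ by Step 1, and so does $k_-=w-k_+$.

The definition of framed structures and Lemma \ref{l:crit} make sense with $(\zeta_1,\nabla^1)$ in place of $(\zeta,\nabla)$. We denote the corresponding vector fields by $X^1_e$. In this setting $x$ has an integrable framing at which $m=0$. The gauge transformation of Step 0 takes it to an integrable framing $e^u\Omega_s$ of $x_s$, where $\Omega_s$ is the framing of Step 2.

Let $e=(v,\gamma)$ be one of $\hat k_\pm$. It fixes $x_s$, so $X^1_e$ rescales $e^u\Omega_s$ by a holomorphic function, that is, by a constant. Going back to the soliton, where $m=0$, we see that this constant is zero. On the other hand, \eqref{eq:XO} shows that $X_e^1$ acts on the framing as $X_e-\frac i2(\gamma_w(v)+\gamma(w))$. Here $X_e$ is the natural action of $v$, which fixes $\Omega_s$. Therefore
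$$v(u)=\tfrac i2\big(\gamma_w(v)+\gamma(w)\big)=\pm i|k_\pm|^2+\tfrac i2v(h).$$
Integrating against $d\mu_0$ gives $k_\pm=0$. Thus $\zeta_1=\zeta$ and $\gamma_w$ is exact. After a change of phase, $x$ has an integrable framing in the original sense, with $m=0$.

It remains to repeat the gauge fixing of Step 0, using only invariant pairs $(v,\gamma)$ with $v$ real and $\im\gamma\in\W$. These pairs still surject onto the invariant part of the image of $d_0$. Indeed, $i\,dh$ acts trivially, and for $k\in\g_-$ the vector $X_{(0,2ik^\flat)}=iX_{(k,k^\flat)}=X_{(J_0k,(J_0k)^\flat)}$ is a real gauge direction. So $x$ is equivalent to some $g_\eta x_s$, with $s\in Z^\zeta$ and $\eta\in\W$ small, by a real gauge transformation. An integrable framing is unique up to a constant, so $\cB(s,\eta)=0$. Hence $\eta=\eta(s)$ and $s$ is critical. By Step 5, $s$ is polystable, which proves (iii).

\step7{Proving (v).}
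The first assertion was shown in Step 1. If $\omega_0$ is BHE, then $c_1$ vanishes in real cohomology, for $J_0$ and for all nearby complex structures. So it suffices to show the following: a soliton with $c_1=0$ in $H^2(M,\R)$ is BHE if and only if the flow of $J\zeta$ is relatively compact. We may take this soliton as base point. One implication is clear, since Killing fields have relatively compact flows.

Conversely, suppose that $\zeta$ and $J\zeta$ generate a compact torus $T$ of automorphisms. By \eqref{eq:sol} the form $\iota_\zeta H$ is exact. Lemma \ref{l:linear}(a) then gives $\zeta=k+k_+$ with $k\in\g_-$ and $k_+\in\g_+$, and so $\rho=-dk^\flat$. Let $\eta$ be the $T$-average of $k^\flat$. By \eqref{eq:cartan}, $(d\eta)^{1,1}$ is the average of $-\frac12\cL_{J\zeta}\omega$, which is zero. Thus
$$\V(g_{t\eta}0)=\int_Me^{-t\eta(\zeta)/2}d\mu_0$$
is convex in $t$. By Lemma \ref{l:linear}(c), $\eta=k_1^\flat+dh$ for some $k_1\in\g_-$.

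The fields $k$ and $k_1$ are holomorphic and commute with $\zeta$, so they are $T$-invariant. Their inner products are constant. Hence $\eta(k)=|k|^2$ and $\eta(k_1)=g(k,k_1)$. Integrating against $d\mu_0$, we get $g(k_1,k)=|k|^2$ and $|k_1|^2=g(k,k_1)$, that is, $k=k_1$. Then $\rho^{1,1}=-(d\eta)^{1,1}=0$, and the soliton is BHE.
\end{proof}

\section{Moduli and openness}

We now derive the remaining two theorems, keeping the notation of the previous proof.

\begin{proof}[Proof of Theorem \ref{th:moduli}]
The space $\cM$ is Hausdorff because diffeomorphisms act properly on metrics \cite{Eb}. Since $b_2=0$, every form $\iota_kH_0$ is exact, and Lemma \ref{l:linear}(a) gives $\Lie K=\g_-+\g_+$. As $\g_+$ acts trivially, $\bG$ is the image of the complex reductive group $K^\C$. Let $\pi:\sH^\zeta\to\sH^\zeta/\!/\bG$ be the affine quotient. The image of $Z^\zeta$ is an analytic germ $Z^\zeta/\!/\bG$ at $\pi(0)$, by \cite{He}. By Step 5, near this point $\pi$ identifies it with the set of critical points modulo $K$.

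The map $s\mapsto\hat\x_s$ from critical points modulo $K$ to $\cM$ is continuous. By Step 6 its image is a neighborhood of $(J_0,\omega_0)$. To see that it is injective near $0$, suppose that $s_j,s_j'\to0$ give isomorphic solitons. A subsequence of the isomorphisms converges to an element of $K$. After moving $s_j'$ by this element, the isomorphisms tend to the identity, and they commute with $\zeta$. The two real $2$-forms $B$ then differ by a small closed form, which is exact. So $x_{s_j}$ and $x_{s_j'}$ are joined by a short invariant gauge path. By Steps 1 and 5, $s_j'\in Ks_j$. By compactness, we have obtained a topological chart of $\cM$.

It remains to compare charts. For an invariant integrable $x$ near $0$, put $\Sigma(x)=\pi(s(x))$. This map is continuous, and it is constant along invariant gauge paths by Step 1. On a soliton it is the chart. We claim that $\Sigma$ is holomorphic along any holomorphic disc $x(z)$ of invariant integrable structures. Indeed, gauge transformations are holomorphic and preserve the complex space of gauge directions. So $\p_{\bar z}\,x_{s(x(z))}$ is a gauge direction. By \eqref{eq:tangent}, $\p_{\bar z}\,s(x(z))\in\g_-^\C\cdot s(x(z))$, which proves the claim.

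Now take a second soliton in the chart. It has the same field $\zeta$, and we let $x^1_s$ be its own Kuranishi family. By Step 5, the soliton attached to $s$ in the second chart is a limit of structures joined to $x_s^1$ by short invariant gauge paths. So its coordinate in the first chart is $\Sigma(x_s^1)$. This is a continuous function of $s$, holomorphic on the regular locus. Hence the transition maps are holomorphic on the weak normalizations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:open}]
(a) By equivariance, the point $s$ associated to $(J,\omega)$ is fixed by $T$, and $\zeta\in\Lie T$ because $\zeta$ is central. The functional $k\mapsto dF(ik\cdot s)$ on $\g_-$ is $T$-invariant. It vanishes on the $T$-fixed subspace $\g_-\cap\Lie T$, so it is zero. Thus $\hat\x_s$ is a $T$-invariant soliton in the given class. If $J\zeta\in\Lie T$, then $J\zeta$ is Killing and the soliton is BHE. Conversely, the group of holomorphic isometries of the soliton embeds in $K$, so $T$ is a maximal torus of it. If $J\zeta$ is Killing, it commutes with $T$ and therefore lies in $\Lie T$.

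(b) Let $k\in\g_+$. The field $k''$ acts trivially on all Dolbeault cohomology groups, while $k$ and $J_0k$ act by skew-Hermitian operators. As in Step 1, $k$ acts trivially on these groups. Since $\zeta\in\g_+$, Lemma \ref{l:linear}(b) gives $\dim_\C\g_+=h^{0,1}$. By hypothesis, $\g_+$ is then the whole algebra of real holomorphic vector fields. In particular $\g_-\subset\g_+=\Lie K$, and the identity component $K^0$ is a compact complex torus acting trivially on $\sH$.

So every $s\in Z$ is critical and gives a $K^0$-invariant soliton. By semicontinuity of $h^0(M,T^{1,0})$, all holomorphic vector fields of $J_s$ lie in $\Lie K$. Hence $J_s\zeta$ is Killing, and the soliton is BHE.

Finally, assume $b_1=h^{2,0}=0$, and let the torsion class of $\omega$ be arbitrary. If $k\in\g_-\subset\g_+$, then $k^\flat$ is closed, hence exact, and it has constant length. So $\g_-=0$. The group $K^0$ acts trivially on $H^1(M,T^{1,0})$. By the equivariant form of Kuranishi's theorem we may assume that $J$ is $K^0$-invariant, and then $J\Lie K=\Lie K$ as above. We average $\omega$ over $K^0$.

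For $k\in\Lie K$, the closed form $\iota_kH-dk^\flat$ has no $(1,1)$-part by \eqref{eq:cartan}. Its $(2,0)$-part is therefore holomorphic, and it vanishes because $h^{2,0}(M,J)=0$ by semicontinuity. So, for $\zeta_1\in\Lie K$, the connection
$$\nabla^1=\nabla+\tfrac i2\big(g_0(\zeta,\cdot)-g(\zeta_1,\cdot)\big)$$
has curvature $-\frac i2\iota_{\zeta_1}H$. We frame $(J,i\omega)$ using $(H,\zeta_1,\nabla^1)$ in place of $(H_0,\zeta,\nabla)$. Adding $k$ to $\zeta_1$ adds $-i(k')^\flat$ to $a$. By Lemma \ref{l:linear}(b), we can choose $\zeta_1$ close to $\zeta$ and a small $K^0$-invariant $u$ so that $\bp^*a=0$ and $a$ has no harmonic part. As $\bp_Ja=0$, the first estimate in Step 2 gives $a=0$.

Since $\g_-=0$, the implicit function theorem of Step 3, applied to $K^0$-invariant forms, gives a critical point of $\V$. By Lemma \ref{l:crit} it is a $K^0$-invariant soliton on $(M,J)$ with field $\zeta_1$. It is BHE because $J\zeta_1\in\Lie K$ is Killing.
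\end{proof}

\end{document}
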